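\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\tB}{\tilde{B}}

\begin{document}
\title{Polyhedra in $\R^d$ can be Described by $d$ Inequalities\\ of Polynomially Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Averkov and Henk ($d\le 3$) and Averkov and Br\"ocker (all $d$) proved that $d$ polynomial inequalities suffice to describe a $d$-dimensional polyhedron in $\R^d$. The degrees in their constructions depend on the shape of the polyhedron. We show that degree $O(d^7m^2\log^3 m)$ is always enough, where $m$ is the number of facets. For simple polytopes, and for all polyhedra of dimension at most three, the factor $m^2$ can be replaced by $m$; in fixed dimension this is optimal up to the logarithmic factor. The polynomials are given by explicit formulas and, for fixed $d$, can be computed in polynomial time.
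\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 14P10, 52B11; Secondary: 14Q30, 52C35.

\smallskip
\noindent\emph{Key words and phrases.} Bombieri's inequality; degree bound; hyperplane arrangement; polyhedron; real closed field; semi-algebraic set.

\section{Introduction}

For real polynomials $p_1,\ldots,p_s$ in $d$ variables we write
\[
(p_1,\ldots,p_s)_{\ge 0}:=\{x\in\R^d : p_1(x)\ge 0,\ldots,p_s(x)\ge 0\}.
\]
By the theorem of Br\"ocker and Scheiderer, any set of this form has such a description with $s\le d(d+1)/2$; see \cite[Sections~6.5 and 10.4]{BCR}. Fewer polynomials are needed for a \emph{$d$-polyhedron}, that is, an intersection of finitely many closed halfspaces of $\R^d$ with non-empty interior. Bosse, Gr\"otschel, and Henk \cite{BGH} described every $d$-polytope by $2d-1$ inequalities and conjectured that $d$ suffice. This was proved for polygons by Bernig \cite{Ber}, for simple polytopes and for $3$-polyhedra by Averkov and Henk \cite{AH11,AH09}, and for all $d$-polyhedra by Averkov and Br\"ocker \cite{ABr}.

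These results settle the number of polynomials but not their size. The exponents in the constructions depend on metric data of the polyhedron, and the algorithms in \cite{AH09,ABr} search for them without any bound on the running time. Averkov and Br\"ocker state in \cite[Section~1]{ABr} that their method does not bound the degrees in terms of the complexity of the input or, equivalently, does not work over arbitrary real closed fields. For polygons, Averkov and Bey \cite[Section~1]{ABey} note that some bound in terms of the number of edges exists for non-constructive reasons, and that an efficient construction with bounded degrees is missing even for pentagons. For $d\ge3$ we know of no earlier proof that a bound in terms of $d$ and the number of facets exists. We prove a bound that is polynomial in both parameters.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $P\subseteq\R^d$ be a $d$-polyhedron with $m\ge1$ facets whose lineality space has dimension $d-s$. Then there are $s\le d$ polynomials $p_1,\ldots,p_s$, positive on $\intr P$, such that $P=(p_1,\ldots,p_s)_{\ge0}$ and the following statements hold.
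\begin{enumerate}[I.]
\item Each $p_k$ has degree at most $C\,d^7\,m^2\log^3(m+1)$.
\item If $d\le3$, or if $P$ is a simple polytope, each $p_k$ has degree at most $C\,d^7\,m\log^3(m+1)$.
\item For fixed $d$, if $P$ is given by rational affine inequalities, then $p_1,\ldots,p_s$ can be computed in time polynomial in the binary length of the input.
\end{enumerate}
Statements I and II remain true over every real closed field.
\end{theorem}

The number $s$ is the least possible \cite[Theorem~1.2]{ABr}. Moreover, the product of the non-zero polynomials in any description of $P$ vanishes on all $m$ facet hyperplanes, so their degrees add up to at least $m$; cf.\ \cite[Proposition~2.1]{GH}. Thus some $p_k$ must have degree at least $m/d$. In particular, the degree needed to describe a $3$-polyhedron by three inequalities always lies between $m/3$ and $O(m\log^3m)$. For non-simple polytopes of fixed dimension $d\ge4$ we do not know whether the bound in Statement~I can be made nearly linear in $m$.

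Section~\ref{sec:sketch} explains the construction informally and names the ideas borrowed from elsewhere. Sections~\ref{sec:alg} and \ref{sec:cones} collect tools from algebra and facts on polyhedral cones. In Section~\ref{sec:rescale} we rescale the linear forms defining a cone, and in Section~\ref{sec:orthant} we describe the orthant in a way that tolerates large errors. Section~\ref{sec:proof} combines the two and proves Theorem~\ref{thm:main}.

\section{An outline of the construction}\label{sec:sketch}

As in \cite{AH09}, we pass to a pointed cone $K=(q_1,\ldots,q_\mu)_{\ge0}$ in $\R^n$, where $n=d+1$, and try to describe $K\cup(-K)$ by $n-1$ forms.

\subsection{Points in general position}

Suppose that no $q_i$ vanishes at $x$. Among the bases $B$ that can be selected from the linear forms $q_i/q_i(x)$, we consider those of nearly maximal determinant; this is the classical device behind Auerbach bases. Either two neighboring bases of this kind reveal a sign conflict, which is easy to detect, or each of them displays all signs that occur among $q_1(x),\ldots,q_\mu(x)$. In the second case we only have to test whether $n$ numbers have the same sign, which takes $n-1$ inequalities. We add up these tests over all $B$, with a high power of the determinant as a weight. Weighted sums of local solutions, indexed by vertices, also underlie \cite{AH09,ABr}.

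For the sum to work, all bases of large weight must report a failure in the \emph{same} one of the $n-1$ inequalities. We ensure this in two steps. First, we replace each $q_i$ by a rational function $y_i$ of the same sign, in such a way that exchangeable indices get values whose ratio is at most $\mu^{O(n)}$ in absolute value, whatever the shape of $K$. Second, we design a sign test that survives errors of this size. It uses elementary symmetric functions, as do \cite{Ber,AH11,ABr}, together with a product of the type introduced by Newman \cite{New}. Such products were used to combine inequalities by Beigel, Reingold, and Spielman \cite{BRS}.

\subsection{Points in special position}

Clearing denominators gives forms $f_1,\ldots,f_{n-1}$ that may have unwanted zeros where some of the $q_i$ vanish. We remove the zeros in $K$ by moving the argument of $f_k$ slightly towards the interior of $K$. We remove those outside $K$ by subtracting a small non-negative term, as is usual in this subject; cf.\ \cite[Section~10.4]{BCR}. The size of these corrections depends on the shape of $K$, but it enters only through one coefficient $\delta$ and not through the exponents.

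\section{Preliminaries from real algebra}\label{sec:alg}

For a polynomial $f=\sum_\alpha f_\alpha w^\alpha$, let $\|f\|_1$ and $\|f\|_2$ be the $\ell_1$- and $\ell_2$-norms of its coefficient vector, and let $\|f\|_*^2:=\sum_\alpha\alpha!\,f_\alpha^2$. For a vector of polynomials, $\|\cdot\|_1$ is the sum of the norms of the components. The next inequality is from \cite{BBEM}; we use the formulation in \cite{Rez}.

\begin{theorem}[Bombieri's inequality]\label{thm:bombieri}
Any two real homogeneous polynomials $f,g$ satisfy $\|fg\|_*\ge\|f\|_*\|g\|_*$.
\end{theorem}

We also need two standard facts on first-order formulas in the language of ordered rings; see \cite[Chapter~5]{BCR} for the first, and \cite{Col} or \cite[Chapter~11]{BPR} for the second.

\begin{theorem}[Tarski; Collins]\label{thm:qe}
A sentence with integer coefficients that holds in $\R$ holds in every real closed field. If the total number of variables is fixed, then a formula with integer coefficients, whose polynomials are given by dense coefficient lists, can be converted into an equivalent quantifier-free formula in polynomial time.
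\end{theorem}

\section{Preliminaries on polyhedral cones}\label{sec:cones}

The origin, scalar product, and Euclidean norm of $\R^n$ are denoted by $o$, $\langle\cdot,\cdot\rangle$, and $\|\cdot\|$. Let $\mu\ge n\ge2$. We fix non-zero vectors $a_1,\ldots,a_\mu$ spanning $\R^n$ and put
\[
q_i(x):=\langle a_i,x\rangle,\qquad K:=(q_1,\ldots,q_\mu)_{\ge0}.
\]
We assume that $K$ has an interior point and fix one, $e$. Thus $q_i(e)>0$ for all $i$.

Two kinds of constants will occur. Those that affect degrees are expressed through
\[
\ell:=\lceil 2n\log_2\mu\rceil,\qquad \kappa:=2^\ell\ge\mu^{2n}.
\]
We shall often use that $4$, $2^n$, and $n^2$ are all at most $\sqrt\kappa$. The other constants are hidden in the notation $f\lesssim g$, which means $f\le cg$ with some $c>0$ that depends only on the fixed data. We write $f\asymp g$ if $f\lesssim g\lesssim f$.

The \emph{rank} of $I\subseteq\{1,\ldots,\mu\}$ is the rank of $(a_i)_{i\in I}$. A \emph{basis} is an index set of size and rank $n$, and $B-i+j$ stands for $(B\setminus\{i\})\cup\{j\}$. There are at most $\mu^n/2$ bases and at most $\kappa$ triples $(B,i,j)$ with $B$ a basis, $i\in B$, and $j\notin B$. For $|I|\in\{n-1,n\}$, let $\Delta_I$ be the sum of the absolute values of the maximal minors of the matrix with rows $a_i$, $i\in I$. For a basis $B$ we put
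\[
U_B(x):=\Delta_B\prod_{i\notin B}q_i(x).
\]

A \emph{$k$-flat} is a $k$-dimensional intersection of some of the hyperplanes $\{q_i=0\}$; the empty intersection $\R^n$ is allowed. For a point or a flat $F$, let $Z(F)$ be the set of all $i$ such that $q_i$ vanishes on $F$. A point $x$ is \emph{generic} if $Z(x)=\emptyset$. We fix an integer $\nu\ge0$ such that
\begin{equation}\label{eq:nu}
|Z|-\rank Z\le\nu\quad\text{whenever $x\in K\setminus\{o\}$, $Z\subseteq Z(x)$, and $\rank Z\le n-2$.}
\end{equation}
For $1\le k\le n-1$, let $\rho_k(x)$ be the distance from $x$ to the union of all $k$-flats. For $x\ne o$ we define
\[
h_F(x):=\prod_{i\notin Z(F)}\frac{q_i(x)^2}{\|x\|^2},\qquad
H_k:=\sum_{F\text{ a }(k+1)\text{-flat}}h_F,\qquad
H_0:=\sum_{\substack{F\text{ a }1\text{-flat}\\ F\cap K=\{o\}}}h_F .
\]

\begin{lemma}\label{lem:H}
Let $1\le k\le n-1$ and $\|x\|=1$.
\begin{enumerate}[I.]
\item $H_k(x)\lesssim\rho_k(x)^2$, and $H_k(x)>0$ if $\rho_k(x)>0$.
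\item If $x\in K$, then $H_0(x)\lesssim H_1(x)$.
\item If $x\in K$ and $0<\eta\le1$, then $\max_BU_B(x+\eta e)^2\gtrsim\eta^{2\nu}H_k(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part I.} Let $G$ be a $k$-flat nearest to $x$. For every $(k+1)$-flat $F$ there is $i\in Z(G)\setminus Z(F)$, so $h_F(x)\lesssim q_i(x)^2\lesssim\rho_k(x)^2$. If $\rho_k(x)>0$, then $\rank Z(x)\le n-k-1$. Hence $Z(x)\subseteq Z(F)$ for some $(k+1)$-flat $F$, and $h_F(x)>0$.

By compactness, it is enough to prove Parts II and III for $x$ near a given unit vector $x^*\in K$, and for a single summand $h_F$ of $H_0$ or $H_k$, respectively. Put $Z:=Z(F)\cap Z(x^*)$.

\emph{Part II.} Since $x^*\notin F$, we have $\rank Z\le n-2$. So there is a $2$-flat $G$ with $Z\subseteq Z(G)\subseteq Z(F)$. The forms $q_i$ with $i\in Z(F)\setminus Z(G)$ do not vanish at $x^*$. Therefore $h_F\lesssim h_G\le H_1$ near $x^*$.

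\emph{Part III.} Now $\rank Z\le\rank Z(F)\le n-2$. By \eqref{eq:nu}, some basis $B$ satisfies $|Z\setminus B|\le\nu$. We use $q_i(x+\eta e)\gtrsim\eta$ for $i\in Z$, $q_i(x+\eta e)\gtrsim1$ for $i\in Z(F)\setminus Z$, and $q_i(x+\eta e)\ge q_i(x)$ for $i\notin Z(F)$. This gives $U_B(x+\eta e)^2\gtrsim\eta^{2\nu}h_F(x)$.
\end{proof}

\section{A rescaling of the linear forms}\label{sec:rescale}

For a generic point $x$ and an $n$-element index set $B$ we define
\[
V_B:=\frac{\Delta_B}{\prod_{i\in B}q_i(x)},\qquad W:=\sum_BV_B^2,\qquad M:=\max_B|V_B|,\qquad u_B:=\frac{|V_B|}{M}.
\]
Sums over $B$ always range over the bases; for other sets $V_B=0$. The argument $x$ is displayed only when necessary. A basis with $u_B=1$ is called \emph{maximal}. The rescaled forms are
\begin{equation}\label{eq:y}
y_i:=\frac{q_i(x)}{W}\sum_{B\ni i}V_B^2\,\frac{\Delta_{B\setminus\{i\}}}{\Delta_B},\qquad y_B:=(y_i)_{i\in B}.
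\end{equation}

For $z\in(\R\setminus\{0\})^n$, let $s_1(z)\ge\cdots\ge s_n(z)$ be the absolute values of the coordinates in decreasing order, and let
\[
t_k(z):=\frac{s_{k+1}(z)}{s_k(z)},\qquad
g_i(z):=\max_{h\ne i}\ \min\Bigl\{\Bigl|\frac{z_i}{z_h}\Bigr|,\Bigl|\frac{z_h}{z_i}\Bigr|\Bigr\}.
\]
The point of the next proposition is that the bounds in Parts II--IV do not depend on the vectors $a_i$.

\begin{proposition}\label{prop:y}
Let $x$ be generic, let $B$ be a basis, and let $B^*$ be a maximal basis.
\begin{enumerate}[I.]
\item $y_i/q_i(x)\asymp1$ for all $i$, and $s_{k+1}(y_{B^*})\asymp\rho_k(x)$ for $1\le k\le n-1$.
\item For $i\in B$ and $j\notin B$ one has $u_B\,u_{B-i+j}\le\kappa\min\{|y_i/y_j|,|y_j/y_i|\}$.
\item There is a bijection $\pi:B\to B^*$ such that, for all $j\in B$,
\[
u_{B^*-\pi(j)+j}\ge\frac{u_B}{n^2}\qquad\text{and}\qquad
\frac{u_B}{n^2\kappa}\le\Bigl|\frac{y_j}{y_{\pi(j)}}\Bigr|\le\frac{n^2\kappa}{u_B}.
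\]
It fixes the elements of $B\cap B^*$.
\item For $i\in B$ and $j\notin B$ one has $u_{B-i+j}\,|u_B-u_{B-i+j}|\le n\kappa\,g_i(y_B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $v_j:=a_j/q_j(x)$ and write $v_j=\sum_{i\in B}c^B_{ji}v_i$. The equalities $\langle v_j,x\rangle=1$ and Cramer's rule give
\begin{equation}\label{eq:cramer}
\sum_{i\in B}c^B_{ji}=1,\qquad |c^B_{ji}|=\frac{u_{B-i+j}}{u_B}\quad(j\notin B).
\end{equation}
In particular,
\begin{equation}\label{eq:cover}
\text{for every $j\notin B^*$ there is $i\in B^*$ with $u_{B^*-i+j}\ge1/n$.}
\end{equation}

\emph{Part I.} Clearly $y_i/q_i(x)\lesssim1$. By \eqref{eq:cover}, every index lies in a basis $B$ with $u_B\ge1/n$, which gives the opposite estimate.

The $n-k$ indices in $B^*$ with the smallest $|y_i|$ define a $k$-flat, so $\rho_k(x)\lesssim s_{k+1}(y_{B^*})$. Conversely, let $G$ be a $k$-flat nearest to $x$. Since $Z(G)$ has rank $n-k$, we have $c^{B^*}_{ji}\ne0$ for some $j\in Z(G)$ and some $i$ among the $k+1$ indices in $B^*$ with the largest $|y_i|$. Then $1\ge|c^{B^*}_{ji}|\gtrsim|q_i(x)/q_j(x)|$. Hence $s_{k+1}(y_{B^*})\lesssim|q_i(x)|\lesssim|q_j(x)|\lesssim\rho_k(x)$.

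\emph{Part II.} We may assume that $B':=B-i+j$ is a basis. With indeterminates $w_1,\ldots,w_\mu$, let $L:=\sum_hw_hv_hv_h^\top$, let $R:=\det L$, and let $A$ be the adjugate of $L$. Write $w^S:=\prod_{h\in S}w_h$. By the Cauchy--Binet formula,
\[
R=\sum_{|S|=n}V_S^2\,w^S,\qquad A=\sum_{|S|=n-1}w^S\,\xi_S\xi_S^\top,
\]
where $\xi_S$ is the cross product of the vectors $v_h$, $h\in S$. The $\ell_1$-norm of $\xi_S$ is $\Delta_S/\prod_{h\in S}|q_h(x)|$, and $|\langle\xi_S,v_h\rangle|$ equals $|V_{S\cup\{h\}}|$ for $h\notin S$ and $0$ for $h\in S$. Comparing with \eqref{eq:y} we obtain
\[
\|R\|_1=W,\qquad \|Av_h\|_1=W|y_h|\quad\text{for all }h.
\]
Let $\partial$ be the derivative with respect to $w_i$. The identity $\partial(L^{-1})=-L^{-1}v_iv_i^\top L^{-1}$ yields
\begin{equation}\label{eq:jacobi}
(v_i^\top Av_j)\,Av_i=(\partial R)\,Av_j-R\,\partial(Av_j).
\end{equation}
All monomials of $R$ and $A$ are squarefree. So $\partial$ does not increase the norms of $R$ and $Av_j$, and the right-hand side of \eqref{eq:jacobi} has $\ell_1$-norm at most $2W^2|y_j|$.

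On the left, let $f:=v_i^\top Av_j$ and let $g$ be a component of $Av_i$. Both are forms of degree $n-1$ with at most $\mu^{n-1}$ monomials, all squarefree. Each monomial $w^\alpha$ of $fg$ has $\alpha!\le2^{n-1}$, and the coefficient of $w^{B\setminus\{i\}}$ in $f$ is $\pm V_BV_{B'}$. By Theorem~\ref{thm:bombieri},
\[
\|fg\|_1\ge\|fg\|_2\ge\frac{\|f\|_2\|g\|_2}{2^{(n-1)/2}}\ge\frac{|V_BV_{B'}|\,\|g\|_1}{(2\mu)^{(n-1)/2}}\ge\mu^{-n}|V_BV_{B'}|\,\|g\|_1 .
\]
Summing over the components gives $|V_BV_{B'}|\,|y_i|\le2\mu^nW|y_j|\le\kappa M^2|y_j|$. The roles of $(B,i)$ and $(B',j)$ can be interchanged, and the claim follows.

\emph{Part III.} Consider the matrix $T=(c^{B^*}_{ji})_{j\in B,\,i\in B^*}$. By \eqref{eq:cramer}, the entries of $T^{-1}$ are at most $1/u_B$ in absolute value, so $T^{-1}$ has operator norm at most $n/u_B$. Replace by zero all entries of $T$ of absolute value less than $u_B/n^2$. This changes $T$ by less than $u_B/n$ in operator norm, so the new matrix is still invertible. A non-zero term of its determinant gives a bijection $\pi$ with $|c^{B^*}_{j\pi(j)}|\ge u_B/n^2$ for all $j\in B$. For $j\in B^*$ this forces $\pi(j)=j$. For $j\notin B^*$ we apply \eqref{eq:cramer} and Part II.

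\emph{Part IV.} Again we may assume that $B':=B-i+j$ is a basis. By \eqref{eq:cramer}, $|u_B-u_{B'}|\le\sum_{h\in B\setminus\{i\}}u_{B-h+j}$. Since $B-h+j=B'-h+i$, Part II gives $u_{B'}u_{B-h+j}\le\kappa g_i(y_B)$ for each such $h$.
\end{proof}

Next we show that very small values $q_i(x)$ have little influence on the remaining data.

\begin{lemma}\label{lem:transfer}
Let $(x,\tx)$ run through a sequence of pairs of generic points, and let $Z$ be a fixed index set. Suppose that $q_j(\tx)/q_j(x)\to1$ for all $j\notin Z$, and that
\[
q_i(x)/q_j(x)\to0,\qquad q_i(\tx)/q_j(\tx)\to0\qquad\text{for all }i\in Z,\ j\notin Z.
\]
\begin{enumerate}[I.]
\item $y_j(\tx)/y_j(x)\to1$ for all $j\notin Z$.
\item Let $B$ be a basis with $\liminf u_B(x)>0$. After passing to a subsequence, there is a basis $\tB$ with $\tB\setminus Z=B\setminus Z$ and $u_{\tB}(\tx)\ge u_B(x)-o(1)$. Moreover, for $i\in B\setminus Z$ and $j\notin B\cup Z$,
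\[
\frac{V_{\tB-i+j}(\tx)}{V_{\tB}(\tx)}=(1+o(1))\,\frac{V_{B-i+j}(x)}{V_B(x)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call a basis $B$ \emph{split} if $|B\cap Z|=\rank Z$. If $B$ is not split, then $B-j+i$ is a basis for some $j\in B\setminus Z$ and $i\in Z\setminus B$. Hence $u_B\lesssim|q_i/q_j|\to0$, both at $x$ and at $\tx$.

Fix a maximal independent subset $I_0$ of $Z$. The split bases are the sets $I\cup J$, where $I$ is a maximal independent subset of $Z$, the set $J$ is disjoint from $Z$, and $I_0\cup J$ is a basis. Since $I$ and $I_0$ span the same space, there is $\gamma_I>0$ such that $\Delta_{I\cup S}=\gamma_I\Delta_{I_0\cup S}$ for all $S$ disjoint from $Z$ for which these numbers are defined. Thus
\[
V_{I\cup J}=\alpha_I\beta_J,\qquad\text{where}\quad
\alpha_I:=\frac{\gamma_I}{\prod_{i\in I}q_i},\quad\beta_J:=\frac{\Delta_{I_0\cup J}}{\prod_{j\in J}q_j},
\]
and $\beta_J(\tx)/\beta_J(x)\to1$. For $j\notin Z$ the factor $\sum_I\alpha_I^2$ cancels in \eqref{eq:y}, and at both points
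\[
\frac{y_j}{q_j}=\Bigl(\sum_J\beta_J^2\Bigr)^{-1}\sum_{J\ni j}\beta_J^2\,\frac{\Delta_{I_0\cup J\setminus\{j\}}}{\Delta_{I_0\cup J}}+o(1).
\]
As $y_j/q_j\asymp1$, Part I follows.

Eventually all maximal bases are split, so $M=\max_I|\alpha_I|\cdot\max_J|\beta_J|$ at both points. The basis $B$ in Part II is split, say $B=I\cup J$. Along a subsequence, one and the same set $\tilde I$ maximizes $|\alpha_{\tilde I}(\tx)|$. Then $\tB:=\tilde I\cup J$ has the stated properties, because $u_{\tB}(\tx)=|\beta_J(\tx)|/\max_{J'}|\beta_{J'}(\tx)|$ and the factors $\alpha$ cancel in the two quotients.
\end{proof}

\section{A robust description of the orthant}\label{sec:orthant}

In this section $z$ and $\tz$ lie in $(\R\setminus\{0\})^n$, and $1\le k\le n-1$. For a real vector $v$ of any length we put
\[
\lambda(v):=\min\{\max_iv_i,\ \max_i(-v_i)\}.
\]
This number is positive exactly when $v$ has coordinates of both signs. We call $\tz$ a \emph{$k$-perturbation} of $z$ if every $i$ satisfies
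\begin{equation}\label{eq:pert}
\kappa^{-2}\le\tz_i/z_i\le\kappa^2\qquad\text{or}\qquad\max\{|z_i|,|\tz_i|\}\le\kappa^{-3}s_{k+1}(z).
\end{equation}

Let $\sigma_k$ be the $k$-th elementary symmetric function, with $\sigma_0=1$, and let $E_k(z):=\sigma_k(z_1^2,\ldots,z_n^2)$ for $0\le k\le n$. We introduce
\[
T_k:=\frac{\sigma_{k-1}\sigma_{k+1}}{E_k},\qquad
\tau_k:=\frac{E_{k-1}E_{k+1}}{E_k^2},\qquad
G_i:=\sum_{h\ne i}\frac{z_i^2z_h^2}{(z_i^2+z_h^2)^2},
\]
\[
\Pi(s,t):=\prod_{h=-9\ell}^{9\ell}(s+2^ht)^2,\qquad
\theta(s,t):=\frac{2\,\Pi(s,-t)}{\Pi(s,t)+\Pi(s,-t)},
\]
and finally
\[
\psi_k:=T_k-\kappa^{-3}\,\tau_k\sum_{i<j}\theta(z_i,z_j)^{18\ell},\qquad
\chi_{k,i}:=\frac{\tau_k}{G_i}.
\]
These two rational functions are homogeneous of degree zero, and $\psi_k$ is symmetric in $z_1,\ldots,z_n$. They become polynomials after multiplication by
\[
Q:=\prod_{k=1}^{n-1}E_k^2\ \prod_{i<j}\bigl(\Pi(z_i,z_j)+\Pi(z_i,-z_j)\bigr)^{18\ell}\ \prod_{i=1}^n\Bigl(G_i\prod_{h\ne i}(z_i^2+z_h^2)^2\Bigr).
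\]
Note that $Q$ is a non-zero symmetric form in $z_1^2,\ldots,z_n^2$ with non-negative coefficients. Its degree in $z$ is the even number
\[
b:=n(n-1)\bigl(6+18\ell(18\ell+1)\bigr).
\]

\begin{proposition}\label{prop:orthant}
The functions $\psi_k$ and $\chi_{k,i}$ have the following properties.
\begin{enumerate}[I.]
\item $\psi_k\le\kappa t_k$ and $\kappa^{-2}t_k^2/g_i^2\le\chi_{k,i}\le\kappa^2t_k^2/g_i^2$.
\item If all $z_i$ are positive, then $\psi_k(z)\ge t_k(z)/\kappa$.
\item If $\lambda(z)>0$, then there is $k$ such that $s_{k+1}(z)\ge\kappa^{-5}\lambda(z)$ and $\psi_k(\tz)\le-t_k(\tz)/\kappa$ for every $k$-perturbation $\tz$ of $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Part I.} For $0\le j\le n$ we have $|\sigma_j|\le2^ns_1\cdots s_j$ and $1\le E_j/(s_1\cdots s_j)^2\le2^n$. Hence
\begin{equation}\label{eq:T}
|T_k|\le\kappa t_k,\qquad\kappa^{-1}t_k^2\le\tau_k\le\kappa t_k^2.
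\end{equation}
It remains to note that $\psi_k\le T_k$ and $g_i^2/4\le G_i\le ng_i^2$.

\emph{Part II.} Here $T_k\ge2^{-n}t_k$ and $0\le\theta(z_i,z_j)\le1$. So $\psi_k\ge(\kappa^{-1/2}-\kappa^{-3/2})t_k\ge t_k/\kappa$.

\emph{Part III.} Put $\lambda:=\lambda(z)$. Since $\psi_k(-z)=\psi_k(z)$, we may assume that the smallest coordinate of $z$ is $-\lambda$. The largest coordinate is then at least $\lambda$.

\emph{Case 1: some coordinate of $z$ lies in $[\kappa^{-5}\lambda,\kappa^5\lambda]$.} Order the coordinates by decreasing absolute value, and let $k+1$ be the later of the positions of this coordinate and of $-\lambda$. Then $s_{k+1}(z)\ge\kappa^{-5}\lambda$ and $t_k(z)\ge\kappa^{-5}$. Let $\tz$ be a $k$-perturbation. The first $k+1$ coordinates obey the first alternative in \eqref{eq:pert}. Thus $s_{k+1}(\tz)\ge\kappa^{-2}s_{k+1}(z)$, and $\tz$ has two coordinates $s,t$ with $st<0$ and $\kappa^{-9}\le|s/t|\le\kappa^9$. Also $s_k(\tz)\le\kappa^2s_k(z)$, so $t_k(\tz)\ge\kappa^{-9}$.

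We have $|s+2^ht|\le|s-2^ht|$ for all $h$. For some $|h|\le9\ell$ the ratio $|s|/|2^ht|$ lies in $[1/2,2]$, and then $|s+2^ht|\le|s-2^ht|/3$. Consequently $\Pi(s,t)\le\Pi(s,-t)/9$ and $\theta(s,t)\ge9/5$. Since $(9/5)^{18}>2^{15}$, we get from \eqref{eq:T} that, at $\tz$,
\[
\psi_k\le\kappa t_k-\kappa^{11}t_k^2\le(\kappa-\kappa^2)t_k\le-t_k/\kappa.
\]

\emph{Case 2: no coordinate of $z$ lies in $[\kappa^{-5}\lambda,\kappa^5\lambda]$.} Let $k\ge1$ be the number of coordinates exceeding $\kappa^5\lambda$; we call these coordinates \emph{large}. Then $s_{k+1}(z)=\lambda$. In a $k$-perturbation $\tz$, the large coordinates exceed $\kappa^3\lambda$, all other coordinates are at most $\kappa^{-3}\lambda$, and the smallest coordinate lies in $[-\kappa^2\lambda,-\kappa^{-2}\lambda]$. Write $s_j=s_j(\tz)$. It follows that $s_k\ge\kappa s_{k+1}$, that $-s_{k+1}$ is a coordinate of $\tz$, and that every coordinate of $\tz$ which is not large is at most $s_{k+1}/\kappa$.

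One term of $\sigma_{k-1}(\tz)$ equals $s_1\cdots s_{k-1}$. A negative term involves a coordinate that is not large, so its absolute value is at most $s_1\cdots s_{k-1}/\kappa$. One term of $\sigma_{k+1}(\tz)$ equals $-s_1\cdots s_{k+1}$. A positive term either omits a large coordinate, or consists of all large coordinates and one more positive coordinate. In both cases it is at most $s_1\cdots s_{k+1}/\kappa$. As $2^n/\kappa\le1/4$, we conclude that, at $\tz$,
\[
\psi_k\le T_k\le-(3/4)^2\,2^{-n}\,t_k\le-t_k/\kappa.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Forms associated with a cone}

We put
\[
\Gamma:=\kappa^{2b+4},\qquad N:=16n^2\log_2\Gamma,\qquad N_1:=3b+2N+4,\qquad r:=(\nu+1)N_1.
\]
The integers $N_1$ and $r$ are even, and
\begin{equation}\label{eq:sizes}
\Gamma\ge\kappa^8,\qquad 2^{2N}\ge\Bigl(1+\frac1{4n^2}\Bigr)^{2N}\ge\Gamma^8,\qquad N_1=O(n^4\ell^3)=O(n^7\log^3\mu)
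\end{equation}
with absolute implied constants. For generic $x$ and $1\le k\le n-1$ we define
\begin{multline*}
F_k:=\sum_BV_B^{b+2}\,Q(y_B)\Bigl(V_B^{2N+2}\,\psi_k(y_B)\\
-\Gamma^{-2}\sum_{i\in B,\ j\notin B}V_{B-i+j}^2\,(V_B-V_{B-i+j})^{2N}\,\chi_{k,i}(y_B)\Bigr),
\end{multline*}
where the coordinates of $y_B$ are labelled by the elements of $B$, and
\[
f_k:=(q_1\cdots q_\mu)^{N_1}\,W^b\,F_k.
\]
The expression $F_k$ is a polynomial that is homogeneous of degree $b+2N+4$ in the $V_B$ and of degree $b$ in the $y_i$. Both $q_1\cdots q_\mu V_B=U_B$ and $(q_1\cdots q_\mu)^2Wy_i$ are polynomials in $x$. Hence $f_k$ is a form in $x$, of even degree
\[
D:=(\mu-n)N_1+b.
\]
At generic points $f_k$ and $F_k$ have the same sign. The two properties of these forms that we need are as follows.

\begin{proposition}\label{prop:f}
\begin{enumerate}[I.]
\item If $x\in K$, $\|x\|=1$, and $0\le\eta\le\min\{1,H_k(x)\}$, then $f_k(x+\eta e)\gtrsim\eta^r$.
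\item There is $\delta_0>0$ with the following property. For every unit vector $x\notin K\cup(-K)$ with $\rho_1(x)>0$ there is $k$ such that $\rho_k(x)>0$ and
\begin{equation}\label{eq:ball}
f_k(\tx)\le0\qquad\text{whenever }\|\tx-x\|<\delta_0\,\rho_k(x)^2.
\end{equation}
\end{enumerate}
\end{proposition}

The proof rests on a lemma about the sign of $f_k$ at a single point.

\begin{lemma}\label{lem:sign}
Let $x$ be generic and let $B^*$ be a maximal basis.
\begin{enumerate}[I.]
\item If $x\in K$, then $2\kappa f_k(x)\ge\bigl(\max_BU_B(x)\bigr)^{N_1}Q(y_{B^*})\,t_k(y_{B^*})$.
\item If there are a basis $B$ and indices $i\in B$, $j\notin B$ with
\[
|V_B-V_{B-i+j}|\ge\Bigl(1+\frac1{4n^2}\Bigr)M\qquad\text{and}\qquad g_i(y_B)\le2t_k(y_B),
\]
then $f_k(x)<0$.
\item If $\psi_k(y_B)\le-t_k(y_B)/\kappa$ for all bases $B$ with $u_B\ge1/2$, then $f_k(x)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
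Put
\[
\omega_B:=u_B^{b+2}\,\frac{Q(y_B)\,t_k(y_B)}{Q(y_{B^*})\,t_k(y_{B^*})}.
\]
If the coordinates of $z$ are permuted and their absolute values are multiplied by factors in $[1/\Lambda,\Lambda]$, then $Q(z)t_k(z)$ changes by a factor in $[\Lambda^{-b-2},\Lambda^{b+2}]$. By Proposition~\ref{prop:y}(III), this applies to $y_B$ and $y_{B^*}$ with $\Lambda=\kappa^2/u_B$. Hence
\begin{equation}\label{eq:omega}
\omega_{B^*}=1,\qquad u_B^{2b+4}/\Gamma\le\omega_B\le\Gamma.
\end{equation}
We have $F_k=M^{b+2N+4}Q(y_{B^*})t_k(y_{B^*})\,(X-\Gamma^{-2}Y)$, where
\begin{align*}
X&:=\sum_B\omega_B\,u_B^{2N+2}\,\frac{\psi_k(y_B)}{t_k(y_B)},\\
Y&:=\sum_{B}\sum_{i\in B,\ j\notin B}\omega_B\,u_{B-i+j}^2\Bigl(\frac{V_B-V_{B-i+j}}{M}\Bigr)^{2N}\frac{\chi_{k,i}(y_B)}{t_k(y_B)}.
\end{align*}
Both sums have at most $\kappa$ terms, and the terms of $Y$ are non-negative.

\emph{Part I.} By Proposition~\ref{prop:orthant}(II), all terms of $X$ are positive and $X\ge1/\kappa$. All $V_B$ are non-negative, so $|V_B-V_{B-i+j}|/M=|u_B-u_{B-i+j}|\le1$. By Propositions~\ref{prop:y}(IV) and \ref{prop:orthant}(I), each term of $Y$ is at most
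\[
\Gamma\,(n\kappa g_i)^2\,\kappa^2t_k/g_i^2\le\Gamma\kappa^5.
\]
Thus $X-\Gamma^{-2}Y\ge\kappa^{-1}-\kappa^6/\Gamma\ge1/(2\kappa)$. The claim follows from $W\ge M^2$ and $q_1\cdots q_\mu M=\max_BU_B$.

\emph{Part II.} Proposition~\ref{prop:orthant}(I) gives $X\le\kappa^2\Gamma\le\Gamma^2$. The first assumption forces $u_B$ and $u_{B-i+j}$ to be at least $1/(4n^2)\ge1/\kappa$, so $\omega_B\ge\Gamma^{-2}$ by \eqref{eq:omega}. The second assumption gives $\chi_{k,i}(y_B)/t_k(y_B)\ge1/(4\kappa^2)$. By \eqref{eq:sizes},
\[
Y\ge\Gamma^{-2}\kappa^{-2}\,\Gamma^8/(4\kappa^2)\ge\Gamma^5,
\]
and therefore $X-\Gamma^{-2}Y<0$.

\emph{Part III.} The terms of $X$ with $u_B\ge1/2$ are negative, and the term of $B^*$ is at most $-1/\kappa$. The other terms add up to at most $\kappa^2\Gamma\,2^{-2N}\le\Gamma^{-6}$. Hence $X<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:f}]
\emph{Part I.} By Lemma~\ref{lem:sign}(I) and continuity, $f_k\ge0$ on $K$. This settles the case $\eta=0$. For $\eta>0$ the point $x+\eta e$ is generic, and there $\eta\lesssim y_i\lesssim1$ for all $i$. So $Q(y_{B^*})t_k(y_{B^*})\gtrsim\eta^{b+1}$ at this point. Lemma~\ref{lem:H}(III) gives $\max_BU_B(x+\eta e)^2\gtrsim\eta^{2\nu+1}$. Since $b+1\le N_1/2$, Lemma~\ref{lem:sign}(I) yields $f_k(x+\eta e)\gtrsim\eta^r$.

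\emph{Part II.} We first choose $k$ for generic $x$, then verify \eqref{eq:ball} for generic $x$, and finally pass to the limit.

\emph{Step 1: the choice of $k$.} Let $x\notin K\cup(-K)$ be a generic unit vector. Choose a maximal basis $B^*$ and put $z:=y_{B^*}$ and $\lambda:=\lambda(y_1,\ldots,y_\mu)>0$. Note that $\lambda\lesssim1$ and $s_1(z)\lesssim1$.

\emph{Case A: there are $i\in B^*$ and $j\notin B^*$ with}
\begin{equation}\label{eq:A}
|y_i|\ge\kappa^{-12}\lambda\qquad\text{and}\qquad V_{B^*-i+j}/V_{B^*}\le-1/(3n^2).
\end{equation}
Let $p$ be the position of $z_i$ when the coordinates of $z$ are ordered by decreasing absolute value. We choose $k\in\{p-1,p\}\cap\{1,\ldots,n-1\}$ with $t_k(z)$ as large as possible. Then
\begin{equation}\label{eq:kA}
t_k(z)=g_i(z),\qquad s_{k+1}(z)\le|y_i|\le s_k(z).
\end{equation}
If $p=1$, then $k=1$. If $p\ge2$, then $t_k(z)\ge t_{p-1}(z)\ge|y_i|/s_1(z)$, and so $s_{k+1}(z)\ge y_i^2/s_1(z)\gtrsim\lambda^2$.

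\emph{Case B: there are no such $i$ and $j$.} If $B^*-i+j$ is a basis, then $V_{B^*-i+j}/V_{B^*}$ has the sign of $y_iy_j$. So in this case, for $i\in B^*$ and $j\notin B^*\setminus\{i\}$,
\begin{equation}\label{eq:B}
|y_i|\ge\kappa^{-12}\lambda\ \text{ and }\ u_{B^*-i+j}\ge1/(3n^2)\quad\Longrightarrow\quad y_iy_j>0.
\end{equation}
Let $j\notin B^*$ satisfy $|y_j|\ge\lambda$, and take $i$ from \eqref{eq:cover}. By Proposition~\ref{prop:y}(II) we have $|y_i|\ge\kappa^{-2}\lambda$, and by \eqref{eq:B} the signs of $y_i$ and $y_j$ agree. It follows that $\lambda(z)\ge\kappa^{-2}\lambda$. We take the index $k$ that Proposition~\ref{prop:orthant}(III) provides for $z$. It satisfies
\begin{equation}\label{eq:kB}
s_{k+1}(z)\ge\kappa^{-7}\lambda.
\end{equation}

In both cases Proposition~\ref{prop:y}(I) shows that
\begin{equation}\label{eq:rho}
\rho_k(x)\gtrsim\min\bigl\{\rho_1(x),\ \lambda(q_1(x),\ldots,q_\mu(x))^2\bigr\}.
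\end{equation}

\emph{Step 2: some $\delta_0>0$ satisfies \eqref{eq:ball} for all $x$ and $k$ as in Step 1.} Suppose not. Then there is a sequence of pairs $(x,\tx)$, with $x$ and $k$ as in Step 1, such that
\[
\|\tx-x\|=o\bigl(\rho_k(x)^2\bigr)\qquad\text{and}\qquad f_k(\tx)>0.
\]
Moving $\tx$ slightly, we may take it to be generic. We pass to a subsequence along which $k$, $B^*$, the case, and in Case A the indices $i,j$ are constant, and along which $|q_h(x)|/\rho_k(x)^2$ converges in $[0,\infty]$ for every $h$. Let $Z$ be the set of those $h$ for which the limit is $0$. The assumptions of Lemma~\ref{lem:transfer} hold for $(x,\tx)$, and also for $(\tx,x)$.

The symbols $z$ and $\lambda$ continue to refer to $x$. By Proposition~\ref{prop:y}(I) we have $\rho_k(x)^2\lesssim s_{k+1}(z)^2\lesssim s_{k+1}(z)t_k(z)$. Together with Lemma~\ref{lem:transfer}(I) this gives
\begin{equation}\label{eq:small}
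\begin{aligned}
|y_h(x)|+|y_h(\tx)|&=o\bigl(s_{k+1}(z)\,t_k(z)\bigr)&&\text{for }h\in Z,\\
y_h(\tx)&=(1+o(1))\,y_h(x)&&\text{for }h\notin Z.
\end{aligned}
\end{equation}

Suppose that we are in Case A. By \eqref{eq:A}, \eqref{eq:kA}, and Proposition~\ref{prop:y}(II), both $|y_i(x)|$ and $|y_j(x)|$ are at least $\kappa^{-2}s_{k+1}(z)$. Hence $i,j\notin Z$. Let $\tB$ be the basis that Lemma~\ref{lem:transfer}(II) assigns to $B^*$. Then
\[
\frac{|V_{\tB}(\tx)-V_{\tB-i+j}(\tx)|}{M(\tx)}\ge1+\frac1{3n^2}-o(1).
\]
Put $\tz:=y_{\tB}(\tx)$. Since $\tB\setminus Z=B^*\setminus Z$, we infer from \eqref{eq:small} and \eqref{eq:kA} that
\[
t_k(\tz)=(1+o(1))\,t_k(z),\qquad g_i(\tz)\le(1+o(1))\,t_k(z).
\]
So Lemma~\ref{lem:sign}(II) eventually applies at $\tx$ and gives $f_k(\tx)<0$, a contradiction.

Suppose that we are in Case B. Since $f_k(\tx)>0$, Lemma~\ref{lem:sign}(III) gives a basis $\tB$, constant along a subsequence, such that
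\begin{equation}\label{eq:bad}
u_{\tB}(\tx)\ge1/2\qquad\text{and}\qquad\psi_k(y_{\tB}(\tx))>-t_k(y_{\tB}(\tx))/\kappa.
\end{equation}
Lemma~\ref{lem:transfer}(II), applied to $(\tx,x)$, gives a basis $B$ with $B\setminus Z=\tB\setminus Z$ and, eventually, $u_B(x)\ge1/3$. Let $\pi:B\to B^*$ be the bijection of Proposition~\ref{prop:y}(III) at $x$. Choose a bijection $h\mapsto\tilde h$ from $B$ to $\tB$ that fixes the elements of $B\setminus Z$, and define $\tz_{\pi(h)}:=y_{\tilde h}(\tx)$. We claim that $\tz$ is eventually a $k$-perturbation of $z$. Let $h\in B$ and $i:=\pi(h)$. The ratio $|y_h(x)/z_i|$ and its inverse are at most $3n^2\kappa\le\frac34\kappa^2$. There are three possibilities.
\begin{itemize}
\item If $h\in Z$, then $\tilde h\in Z$, and $z_i$ and $\tz_i$ are $o(s_{k+1}(z))$ by \eqref{eq:small}.
\item If $h\notin Z$ and $|z_i|\ge\kappa^{-12}\lambda$, then $y_h(x)z_i>0$ by \eqref{eq:B}. By \eqref{eq:small}, eventually $\kappa^{-2}\le\tz_i/z_i\le\kappa^2$.
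\item If $h\notin Z$ and $|z_i|<\kappa^{-12}\lambda$, then eventually $|z_i|$ and $|\tz_i|$ are at most $\kappa^{-10}\lambda$. By \eqref{eq:kB}, this is at most $\kappa^{-3}s_{k+1}(z)$.
\end{itemize}
This proves the claim. By the choice of $k$ we get $\psi_k(\tz)\le-t_k(\tz)/\kappa$. As $\tz$ is a rearrangement of $y_{\tB}(\tx)$, this contradicts \eqref{eq:bad}.

\emph{Step 3: arbitrary $x$.} Let $x\notin K\cup(-K)$ be a unit vector with $\rho_1(x)>0$. It is the limit of generic unit vectors $x'\notin K\cup(-K)$ to which Step 1 assigns one and the same $k$. Both sides of \eqref{eq:rho} are continuous, and the right-hand side is positive at $x$. Hence $\rho_k(x)>0$. If $\|\tx-x\|<\delta_0\rho_k(x)^2$, then the same inequality holds with some $x'$ in place of $x$, and $f_k(\tx)\le0$ by Step 2.
\end{proof}

\subsection{From cones to polyhedra}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
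After a linear change of coordinates, $P$ is the product of $\R^{d-s}$ and a line-free $s$-polyhedron with $m$ facets. So we may assume that $P$ is line-free and $s=d\ge1$. Put $n:=d+1$ and $\mu:=m+1$, and identify $\R^d$ with the hyperplane $\{x_0=1\}$ of $\R^n$. Let $q_1,\ldots,q_m$ be the homogenized facet inequalities of $P$, and let $q_\mu(x):=x_0$. These forms satisfy the assumptions of Section~\ref{sec:cones}, and $P=K\cap\{x_0=1\}$.

\emph{The polynomials.} Write $f_k(x+te)=\sum_{j\ge0}t^jf_{k,j}(x)$. For a parameter $0<\delta\le1$ and $1\le k\le d$ we define
\begin{align*}
\eta_k(x)&:=\delta^2\,x_0\,H_k(x),\\
\varphi_k(x)&:=\sum_{j=0}^r\eta_k(x)^jf_{k,j}(x)-\delta\,\eta_k(x)^r\,\|x\|^{D-r},\\
\Phi_1(x)&:=H_1(x)\,\varphi_1(x)-\delta^{2r+1}\,x_0^r\,H_0(x)^{r+1}\,\|x\|^{D-r},
\end{align*}
and $\Phi_k:=\varphi_k$ for $k\ge2$. The functions $\|x\|^{2\mu}H_k(x)$, $0\le k\le d$, are forms of degree $2\mu$, and $D$ and $r$ are even. Hence $\|x\|^{2\mu(r+1)+r}\,\Phi_k(x)$ is a form. We let $p_k$ be its restriction to $\{x_0=1\}$. By \eqref{eq:sizes},
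\begin{equation}\label{eq:deg}
\deg p_k\le D+2\mu(r+1)+r=O\bigl((\nu+1)\,\mu\,n^7\log^3\mu\bigr).
\end{equation}

\emph{Correctness.} We show that $P=(p_1,\ldots,p_d)_{\ge0}$, and that all $p_k$ are positive on $\intr P$, for every sufficiently small $\delta>0$. By homogeneity it suffices to determine the signs of the $\Phi_k$ at unit vectors $x$ with $x_0>0$. Such vectors do not lie in $-K$. The implied constants below do not depend on $\delta$. We have $0\le\eta_k\le\delta^2H_k\lesssim\delta^2$, and therefore
\begin{equation}\label{eq:taylor}
\bigl|\varphi_k(x)-f_k(x+\eta_ke)+\delta\eta_k^r\bigr|\lesssim\eta_k^{r+1}\lesssim\delta^2\eta_k^r.
\end{equation}

\emph{Case 1: $x\in K$.} For small $\delta$, Proposition~\ref{prop:f}(I) and \eqref{eq:taylor} give $\varphi_k\gtrsim\eta_k^r$ for all $k$. In particular, $H_1\varphi_1\gtrsim\delta^{2r}x_0^rH_1^{r+1}$. By Lemma~\ref{lem:H}(II), also $\Phi_1\gtrsim\delta^{2r}x_0^rH_1^{r+1}$ for small $\delta$. So all $\Phi_k(x)$ are non-negative. They are positive if $x\in\intr K$, since then all $H_k(x)$, $k\ge1$, are positive.

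\emph{Case 2: $x\notin K$ and $\rho_1(x)>0$.} Take $k$ from Proposition~\ref{prop:f}(II). By Lemma~\ref{lem:H}(I) we have $0<\eta_k\lesssim\delta^2\rho_k(x)^2$. Hence $f_k(x+\eta_ke)\le0$ for small $\delta$, and \eqref{eq:taylor} gives $\varphi_k(x)\le-\delta\eta_k^r/2<0$. Since $H_1(x)>0$, it follows that $\Phi_k(x)<0$.

\emph{Case 3: $x\notin K$ and $\rho_1(x)=0$.} Then $x$ spans a $1$-flat $F$ with $F\cap K=\{o\}$. So $H_1(x)=0$ and $H_0(x)\ge h_F(x)>0$, which gives $\Phi_1(x)<0$.

In all three cases the bound required of $\delta$ is independent of $x$.

\emph{Statements I and II.} Condition \eqref{eq:nu} always holds with $\nu=\mu$, so \eqref{eq:deg} gives Statement~I. If $P$ is a simple polytope, then every $x\in K\setminus\{o\}$ has $x_0>0$ and $Z(x)$ is independent. We can then take $\nu=0$. If $d\le3$, the sets $Z$ in \eqref{eq:nu} have rank at most $2$. The vectors $a_1,\ldots,a_m$ span distinct extreme rays of the pointed cone dual to $K$, and a two-dimensional subspace contains at most two such rays. Thus $|Z|\le3$, and we can take $\nu=2$. This gives Statement~II. For given $d$, $m$, and $s$, the degree bounds turn both statements into first-order sentences. By Theorem~\ref{thm:qe} they hold over every real closed field.

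\emph{Statement III.} Let $d$ be fixed and let the input be rational. The lineality space, the facets, and a rational point $e$ are found by linear algebra and linear programming. The bases and flats can be listed in polynomial time, and this also decides whether $P$ is a simple polytope. Regard $\delta$ as one more variable. The formulas for $p_k$ then involve a fixed number of variables and a bounded number of nested sums, products, and powers, with polynomially many terms and polynomially bounded exponents. All constants in them, including $\Gamma$, have polynomial binary length. So the $p_k$ can be expanded in polynomial time.

It remains to find $\delta$. Consider the formula in $\delta$ saying that $P=(p_1,\ldots,p_d)_{\ge0}$ and that all $p_k$ are positive on $\intr P$. By Theorem~\ref{thm:qe} we can convert it in polynomial time into sign conditions on non-zero polynomials in $\mathbb{Z}[\delta]$. Cauchy's root bound gives a rational $\delta_1\in(0,1]$ of polynomial length that is smaller than all their positive roots. The truth value of the formula is constant on $(0,\delta_1]$, and we have shown that the formula is true for all small $\delta>0$. Hence $\delta=\delta_1$ is a valid choice.
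\end{proof}

\begin{remark}
Averkov and Bey \cite{ABey} ask how many inequalities of degree at most $t$ are needed for a polygon with $m$ edges when $t\ge m/\log_2m$, and they note the absence of such results for $d\ge3$. By Theorem~\ref{thm:main}(II), two inequalities suffice for polygons as soon as $t$ exceeds a constant multiple of $m\log^3(m+1)$. More generally, let $d\le3$ and $t\ge2$. Split the facet inequalities into groups of size proportional to $t/\log^3t$ and apply the theorem to each group; for small $t$, keep the affine inequalities. This describes any $d$-polyhedron with $m$ facets by $O\bigl(1+(m/t)\log^3t\bigr)$ inequalities of degree at most $t$, while at least $m/t$ are necessary.
\end{remark}

\end{document}
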